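\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\tGa}{\widetilde{\Gamma}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\FS}{\mathrm{FS}}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Min}{Min}

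\title{A Torelli theorem for tropical Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the tropical Prym variety of a double cover of metric graphs, including its polarization, is determined by the signed cographic matroid with its index function and edge lengths. We prove the converse, up to simplification, for covers with no Friedman--Smith cut of at most four edges. For arbitrary covers we compute a complete invariant of the Prym variety from the edges and the cuts of at most four edges. The same method shows that, in every genus, the indeterminacy locus of the algebraic Prym map to the perfect cone compactification is $\overline{\FS}_2\cup\overline{\FS}_3$, and gives the minimal toroidal resolution of this map.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Torelli map, which sends a smooth curve to its Jacobian, is injective. It also extends to a morphism from the moduli space of stable curves to the second Voronoi and the perfect cone compactifications of $\mathcal A_g$ (see~\cite{AB}). The Prym map $\mathcal R_g\to\mathcal A_{g-1}$ has neither property. Donagi's tetragonal construction~\cite{Don} produces distinct double covers with the same Prym variety. Friedman and Smith~\cite{FS} found boundary strata $\FS_n$, in which the source curve has two invariant components meeting in $2n$ points, that obstruct the extension.

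For tropical Jacobians, the fibers of the Torelli map are described by matroids. By~\cite{CV} and~\cite{BMV}, two metric graphs have isomorphic Jacobians if and only if their cographic matroids, weighted by edge length, become isomorphic after simplification.

The tropical Prym variety $\Prym(\pi)$ of a harmonic double cover $\pi:\tGa\to\Ga$ was introduced in~\cite{JL}. Its polarization need not be principal, and it has two principally polarized variants: the principalization $\Prym_p(\pi)$ of~\cite{RZ} and the continuous Prym variety $\Prym_c(\pi)$ of~\cite{RZn} (see also~\cite{Cap}). R\"ohrle and Zakharov~\cite[Theorem~4.9]{RZ} reconstructed $\Prym_p(\pi)$ from Zaslavsky's signed graphic matroid~\cite{Zas}, together with the edge lengths, an index function, and an orientation of the matroid induced by the cover. They left open whether the orientation is needed and whether the polarization can be recovered. They also gave an example showing that the Prym variety does not determine the simplified matroid. Further coincidences between Prym varieties come from the tropical tetragonal construction of R\"ohrle and Saillez~\cite{RS}.

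\medskip

In this paper we strengthen the reconstruction theorem and determine how far it can be reversed. We first remove the orientation and recover the polarization.

\begin{maintheorem}[Theorem~\ref{thm:reconstruct}]\label{A}
The signed cographic matroid of a double cover $\pi$, with its index function and edge lengths, determines $\Prym(\pi)$ as a polarized tropical abelian variety. It therefore also determines $\Prym_c(\pi)$ and $\Prym_p(\pi)$.
\end{maintheorem}

The converse is governed by the \emph{Friedman--Smith cuts}, or \emph{FS cuts}. These are the sets of edges that separate $\Ga$ into two connected subgraphs, each having connected preimage. The variety $\Prym_c(\pi)$ is given by a quadratic form $Q=\sum\ell(e)x_e^2$ on a lattice, where $x_e$ is the linear function defined by the edge $e$. We call the vectors $x_e$, weighted by the lengths, the \emph{edge system} of $\pi$.

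Every cut $S$ supplies further integral linear functions $\frac12\sum_{e\in S}\pm x_e$. We write $Q$ as a nonnegative combination of the squares of the $x_e$ and of these half-sums, using only cuts with at most four edges. Among such expressions we take those of largest total weight, and among these the one whose weights have the least Euclidean norm. The result is the \emph{reduced system} of $\pi$. It is computed from the graph by a linear program and a convex quadratic program, both of polynomial size.

\begin{maintheorem}[Theorem~\ref{thm:torelli} and Corollary~\ref{cor:matroid}]\label{B}
Let $\pi$ and $\pi'$ be double covers of metric graphs.
\begin{enumerate}
\item $\Prym_c(\pi)\cong\Prym_c(\pi')$ if and only if the reduced systems of $\pi$ and $\pi'$ are isomorphic.
\item Suppose that neither cover has an FS cut with at most four edges. Then $\Prym(\pi)\cong\Prym(\pi')$ if and only if the simplified signed cographic matroids, with their index functions and edge lengths, are isomorphic.
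\end{enumerate}
\end{maintheorem}

Part (1) has versions for $\Prym$ and $\Prym_p$. Part (2) fails if we allow FS cuts with $n$ edges, for each of $n=2,3,4$ (see Section~\ref{subsec:examples}). For $n=4$ the failure has a single source, the identity
\begin{equation}\label{eq:triality}
u_1^2+u_2^2+u_3^2+u_4^2=\sum_{\epsilon_2\epsilon_3\epsilon_4=1}\Big(\frac{u_1+\epsilon_2u_2+\epsilon_3u_3+\epsilon_4u_4}{2}\Big)^2,\qquad \epsilon_i=\pm1.
\end{equation}
When the $u_i$ are linearly independent and the half-sums are integral, we can use it to move weight from one quadruple of vectors to the other. We call this operation a \emph{triality}.

\begin{maintheorem}[Theorem~\ref{thm:triality}]\label{C}
Two double covers with no FS cut of at most three edges have isomorphic continuous Prym varieties if and only if their edge systems are related by finitely many trialities and an isomorphism.
\end{maintheorem}

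Theorems~\ref{B} and~\ref{C} rest on the construction of a quadratic form with prescribed minimal vectors on the lattice dual to that of $\Prym_c(\pi)$ (Theorem~\ref{thm:main}). This construction also solves the extension problem for the algebraic Prym map to the perfect cone compactification.

For the second Voronoi compactification, the indeterminacy locus is $\bigcup_{n\geq2}\overline{\FS}_n$ by~\cite{ABH} and~\cite{Vol}. For the perfect cone compactification, Casalaina-Martin, Grushevsky, Hulek, and Laza~\cite{CGHL} showed that it contains $\overline{\FS}_2\cup\overline{\FS}_3$, described it up to codimension six, and resolved the map up to codimension four. They left open whether it contains further points of $\overline{\FS}_n$ for $n\geq4$. Frinak obtained further results in low codimension, and Zakharov recently found the minimal resolution in genus four (see~\cite{Zak} for both).

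\begin{maintheorem}[Theorem~\ref{thm:perfect}]\label{D}
For every $g$, the indeterminacy locus of the Prym map $\overline{\mathcal R}_g\dashrightarrow\overline{\mathcal A}{}^P_{g-1}$ is $\overline{\FS}_2\cup\overline{\FS}_3$. Along a boundary stratum, the minimal toroidal resolution is given by the normal fan of the polyhedron
\[
\Big\{t\in\RR^E: t_e\geq1\text{ for every edge }e,\quad \sum_{e\in S}t_e\geq4\text{ for every FS cut }S\Big\},
\]
where $E$ is the set of undilated edges of the dual cover.
\end{maintheorem}

We leave three questions open. In the presence of FS cuts with at most three edges, we have a complete invariant but no list of local moves as in Theorem~\ref{C}. We do not prove an analogue of Whitney's theorem describing all covers with a given edge system. Finally, we do not know whether trialities are always induced by the tetragonal construction.

\section{Setup and definitions}

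In this section we describe the Prym varieties in terms of the target graph and record how their lattices change under graph operations.

\subsection{Double covers and cuts}
The source and target of a double cover of metric graphs are assumed connected, and we fix a model. Contracting the dilated edges changes neither the indexed matroid nor the Prym variety~\cite[Lemma~4.1]{RZ}, so we assume that there are none. The cover is then encoded by a graph $G=(V,E)$, the set $D\subset V$ of dilated vertices, and a sign $\tau(h)=\pm1$ on each half-edge. For $\ga\in\ZZ^E$ put
\[
\partial\ga(v)=\sum_{h\text{ rooted at }v}\tau(h)\ga(h),
\]
where $\ga(h)$ is the value on the edge containing $h$. The signs are such that the chain $\sum\ga(e)(\te^+-\te^-)$ is closed if and only if $\partial\ga(v)=0$ for all $v\notin D$. Reversing all signs at a vertex, or any sign at a dilated vertex, does not change the cover. We denote all of this data by $G$. In inductive arguments we allow $G$ to be disconnected and the cover to be trivial.

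An edge is \emph{odd} if its two signs agree, and \emph{even} otherwise. A cycle is odd if it has an odd number of odd edges. A connected subgraph is \emph{unbalanced} if its preimage is connected, that is, if it contains a dilated vertex or an odd cycle.

A \emph{cut} is the set $\delta(X)$ of edges with exactly one end in a given $X\subset V$. Cuts may be empty, and they are closed under the symmetric difference $\triangle$. An \emph{FS cut} is a cut that divides one component of $G$ into two connected unbalanced subgraphs, called its \emph{sides}. It is \emph{trivial} if one side has no edges, and hence is a single dilated vertex without loops.

\subsection{Prym varieties}
Define
\[
\La_p=\{\ga\in\ZZ^E:\partial\ga(v)=0\text{ for }v\notin D\},\qquad
\La=\{\ga\in\La_p:\partial\ga(v)\text{ is even for }v\in D\}.
\]
Thus $\La_p=\Ker\pi_*$, and $\La$ consists of the elements of $\La_p$ that reduce modulo $2$ to cycles of $G$. Let $L=L(G)=\Hom(\La,\ZZ)$, and let $x_e\in L$ be the coordinate function of $e$. A \emph{signed sum} of $B\subset E$ is a vector $\sum_{e\in B}\pm x_e$, and we write $x_B=\sum_{e\in B}x_e$. For a cut $S$, the \emph{half-sums} $\frac12\sum_{e\in S}\pm x_e$ lie in $L$. We denote the set of half-sums, up to sign, by $Y_S$.

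Let $\iota$ be the covering involution. The map $1-\iota$ identifies $(\Coker\pi^*)^{\mathrm{tf}}$ with $\La$. Indeed, its kernel consists of the invariant cycles, and $(1-\iota)\omega\equiv\pi_*\omega$ modulo $2$. Conversely, given $\kappa\in\La$, choose an integral cycle $\eta$ of $G$ congruent to $\kappa$. Then $\omega=\frac12(\pi^*\eta+\kappa)$ is an integral cycle with $(1-\iota)\omega=\kappa$. Therefore
\begin{equation}\label{eq:prym}
\Prym(\pi)=\big(\La,\La_p,[\cdot,\cdot]\big),\qquad[\kappa,\ga]=\sum_e\ell(e)\kappa(e)\ga(e),
\end{equation}
and the polarization $\La_p\to\La$ is multiplication by $2$.

A principally polarized tropical abelian variety is the same as a lattice with a positive definite quadratic form. With $Q=\sum\ell(e)x_e^2\in\Sym^2L_\RR$, we have
\[
\Prym_c(\pi)=(\La,Q),\qquad\Prym_p(\pi)=(\La_p,2Q).
\]
Both are determined by~\eqref{eq:prym} and its polarization. Since $\sum_v\partial\ga(v)$ is always even, $\La=\La_p$ when $|D|\leq1$. Hence $\Prym_p(\pi)$ is the continuous Prym variety of the cover obtained by identifying all dilated vertices and doubling all lengths.

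\subsection{Operations on double covers}
When a connected subgraph is contracted, the resulting vertex is dilated if and only if the subgraph is unbalanced. If $w$ is a dilated vertex without loops and $y\in Y_{\delta(w)}$, we let $G_y$ be the cover obtained by making $w$ undilated, with signs chosen so that the condition at $w$ reads $y=0$.

\begin{lemma}\label{lem:operations}
The following hold, compatibly with the vectors $x_f$ of the remaining edges.
\begin{enumerate}
\item $L(G/e)$ is a saturated sublattice of $L$. The FS cuts of $G/e$ are those of $G$ that avoid $e$.
\item $L(G\setminus e)=L/(L\cap\RR x_e)$. If $S$ is an FS cut of $G\setminus e$, then $S$ or $S\cup\{e\}$ is an FS cut of $G$.
\item $L(G_y)=L/(L\cap\RR y)$, and every FS cut of $G_y$ is an FS cut of $G$.
\item If $S$ is an FS cut, then the $x_e$ for $e\in S$ are linearly independent, and $L_S=\sum_{e\in S}\ZZ x_e+\ZZ\frac12x_S$ is saturated in $L$. Suppose that $G$ is connected, and let $G_1$ and $G_2$ be obtained by contracting one side or the other. Then the lattices $L_i=L(G_i)$ satisfy $L=L_1+L_2$ and $L_1\cap L_2=L_S$.
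\item If $\{e\}$ is an FS cut, then $x_e/2$ is primitive. Otherwise $x_e$ is zero or primitive.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we show that forgetting the coordinate $e$ is a surjection $\La(G)\to\La(G/e)$. If $e$ has an undilated end and is not an even loop, we solve the equation at that end for $\ga(e)$. If $e$ joins two distinct dilated vertices, we choose $\ga(e)$ of the correct parity. In the remaining cases we take $\ga(e)=0$.

The lattice statements in (2) and (3) hold because $\La(G\setminus e)$ and $\La(G_y)$ are the kernels of $x_e$ and $y$. The statements about cuts follow from the definitions. In (2), if $e$ joins one side of $S$ to another component of $G\setminus e$, we add that component to the side.

Contracting all edges outside $S$ leaves two dilated vertices joined by $S$, whose lattice is $\La_S=\{\ga\in\ZZ^S:\sum\ga(e)\text{ even}\}$. The parity condition at a contracted side follows from the conditions at its vertices, so $\La(G)$ is the fiber product of the surjections $\La(G_i)\to\La_S$. Dualizing gives (4). For (5), contract all edges other than $e$.
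\end{proof}

\section{Recovering the polarized Prym variety from the matroid}

In this section $G$ is connected and unbalanced. Following~\cite{RZ}, a set $F\subset E$ is independent in the signed cographic matroid $M^*(G)$ if every component of $G\setminus F$ is unbalanced. Its \emph{index} $\ind(F)$ is the number of these components. We first express both notions in terms of $L$.

\begin{lemma}\label{lem:index}
A set $F$ is independent if and only if the $x_e$ for $e\in F$ are linearly independent. In this case, the image of $\La$ in $\ZZ^F$ consists of the vectors with even sum on every minimal $F'\subset F$ with $\ind(F')>1$. This image has index $2^{\ind(F)-1}$.
\end{lemma}

\begin{proof}
Suppose that a component of $G\setminus F$ is balanced. Change signs so that all its edges are even, and add the equations at its vertices. This gives a linear relation among the $x_e$ for $e\in F$, which is nontrivial because $G$ is connected and unbalanced.

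Otherwise, $H=G/(E\setminus F)$ is a connected graph with $\ind(F)$ vertices, all dilated. By Lemma~\ref{lem:operations}(1), the image of $\La$ is $\La(H)$, the lattice of vectors with even sum on every cut of $H$. The minimal nonempty cuts of $H$ are the sets $F'$ in the statement, and they span a space of dimension $\ind(F)-1$ over $\ZZ/2\ZZ$.
\end{proof}

The next argument is the standard one for the uniqueness of signings of a matrix. In this form it is due to Lenz~\cite{Len} and Pagaria~\cite{Pag}, who use it for arithmetic matroids.

\begin{lemma}\label{lem:signs}
If corresponding square minors of two real matrices have equal absolute values, then the matrices differ by sign changes of rows and columns.
\end{lemma}

\begin{proof}
Form the bipartite graph on the rows and columns whose edges are the nonzero entries. Label each edge by the ratio $\pm1$ of the two entries. It suffices to show that every cycle has product $1$. A shortest cycle with product $-1$ has no chord, so the determinant of the corresponding submatrix has exactly two nonzero terms $m_1$ and $m_2$. The two minors then have the distinct absolute values $|m_1+m_2|$ and $|m_1-m_2|$, a contradiction.
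\end{proof}

\begin{theorem}\label{thm:reconstruct}
Let $\pi$ and $\pi'$ be double covers whose signed cographic matroids are isomorphic by a bijection that preserves the index function and the edge lengths. Then $\Prym(\pi)\cong\Prym(\pi')$ as polarized tropical abelian varieties.
\end{theorem}

\begin{proof}
Identify the edge sets, fix a basis $F$, and write $x_e=\sum_{f\in F}W_{ef}x_f$ for $e\notin F$. Up to sign, each square minor of $W$ is a ratio $\det(x_e)_{e\in F'}/\det(x_e)_{e\in F}$, where $F'$ is obtained from $F$ by exchanging elements. By Lemma~\ref{lem:index}, its absolute value is $2^{\ind(F')-\ind(F)}$ if $F'$ is a basis, and $0$ otherwise.

Lemma~\ref{lem:signs} now shows that the two covers have the same subspace $\La_\RR\subset\RR^E$, after changing the signs of some coordinates. Hence they have the same lattice $\La_p=\La_\RR\cap\ZZ^E$. The projection $\La_\RR\to\RR^F$ is bijective, and by Lemma~\ref{lem:index} the image of $\La$ is determined by the index function. So they have the same lattice $\La$, and the result follows from~\eqref{eq:prym}.
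\end{proof}

\section{Quadratic forms with prescribed minimal vectors}

For the converse we construct quadratic forms on $L$ for which the $x_e$ are as short as possible. For graphs, such forms are the edge-minimizing metrics of Alexeev and Brunyate~\cite{AB}, who obtain them as convex combinations of forms coming from smaller graphs. Melo and Viviani~\cite{MV} treat regular matroids, gluing forms along sums of matroids. We use both ideas. The obstruction given by the half-sums of an FS cut appears in~\cite{CGHL}. We show that it is the only obstruction, and we determine which vectors are forced to be minimal.

\subsection{Tight cuts}
For $t\in\RR^E$ and $B\subset E$, write $t(B)=\sum_{e\in B}t_e$.

\begin{definition}
A vector $t$ is \emph{feasible} if $t_e\geq1$ for all edges $e$ and $t(S)\geq4$ for all FS cuts $S$. An FS cut is \emph{tight} if $t(S)=4$. A \emph{$t$-form} is a quadratic form $q$ on $L_\RR$ such that
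\[
q(v)\geq1\text{ for all }v\in L\setminus\{0\},\qquad q(x_e)\leq t_e\text{ for all }e\in E.
\]
We call $q(v)$ the \emph{norm} of $v$, and put $\Min(q)=\{v\in L:q(v)=1\}$.
\end{definition}

A $t$-form is positive definite by Minkowski's theorem. An average of $t$-forms is a $t$-form, and its set $\Min$ is the intersection of theirs. From now on $t$ is feasible, so a tight cut has at most four edges. A \emph{half} of a tight cut $S$ is a subset $A\subset S$ with $t(A)=2$.

\begin{lemma}\label{lem:tight}
Let $S$ be a tight cut and let $q$ be a $t$-form.
\begin{enumerate}
\item The $x_e$ for $e\in S$ are orthogonal, and $q(x_e)=t_e$. The vectors of norm $1$ in $L_S$ are the half-sums and the $\pm x_e$ with $t_e=1$.
\item If $A$ is a half of $S$, then $q\geq2$ on $x_A+2L$. If $z\neq\pm z'$ are vectors of norm $2$ in this class, then they are orthogonal, and $(z\pm z')/2$ have norm $1$.
\item Let $v\in L\setminus L_S$, and let $p$ be its orthogonal projection to the span of $L_S$. Then $q(v-p)\geq\frac12$. If equality holds, then $p\in\frac12x_A+\sum_{e\in S}\ZZ x_e$ for some half $A$. In particular, $2(v-p)$ is then a vector of norm $2$ in $x_A+2L$.
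\end{enumerate}
\end{lemma}

\begin{proof}
The half-sums are nonzero, and their mean norm is $\frac14\sum_{e\in S}q(x_e)\leq1$. So they all have norm $1$, which gives (1). If $z\neq\pm z'$ are congruent modulo $2L$, then
\begin{equation}\label{eq:parallelogram}
q(z)+q(z')=2q\Big(\frac{z+z'}2\Big)+2q\Big(\frac{z-z'}2\Big)\geq4.
\end{equation}
Since $q(x_A)=2$, this gives (2).

For (3), write $p=\sum p_ex_e$, and let $u_e\in[0,\frac12]$ be the distance from $p_e$ to $\ZZ$. The squared distances from $p$ to the two cosets of $\sum\ZZ x_e$ in $L_S$ are $\sum t_eu_e^2$ and $\sum t_e(\frac12-u_e)^2$. Their sum is at most $1$, with equality only if every $u_e\in\{0,\frac12\}$. Also, $q(v-p)+q(p-\lambda)=q(v-\lambda)\geq1$ for all $\lambda\in L_S$. Hence $q(v-p)\geq\frac12$. If equality holds, then both squared distances equal $\frac12$, and we take $A=\{e:u_e=\frac12\}$.
\end{proof}

A \emph{partner} of a half $A$ is a set $B\subset E$ such that $t(B)=2$ and $A\triangle B$ is a cut. For example, $A$ and $S\setminus A$ are partners of $A$. Let $Z_A$ be the set of signed sums of partners of $A$. These vectors lie in $x_A+2L$, and the signed sums of a partner have mean norm at most $2$. So every element of $Z_A$ has norm $2$ for every $t$-form.

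\begin{definition}
The set $R_t=R_t(G)\subset L$ consists of
\begin{enumerate}
\item[(a)] the nonzero vectors $\pm x_e$ with $t_e=1$,
\item[(b)] the half-sums of the tight cuts,
\item[(c)] the vectors $(z+z')/2$, where $A$ is a half of a tight cut, $z,z'\in Z_A$, and $z\neq\pm z'$.
\end{enumerate}
\end{definition}

By Lemma~\ref{lem:tight}, $R_t\subset\Min(q)$ for every $t$-form $q$. We also note that $R_t(G/e)\subset R_t(G)$, and that every element of $R_t(G_y)$ lifts to an element of $R_t(G)$. This holds because cuts and tight cuts of $G/e$ and $G_y$ are cuts and tight cuts of $G$. We can now state the main technical result.

\begin{theorem}\label{thm:main}
Let $G$ be connected and let $t$ be feasible. Then there is a $t$-form $q$ with $\Min(q)=R_t$. Every element of $R_t$ is a vector $\pm x_e$ or a half-sum of a cut with at most four edges.
\end{theorem}

\subsection{Existence of $t$-forms}
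We view forms on smaller covers as forms on $L_\RR$ in two ways. A $t$-form on $G\setminus e$ or $G_y$ pulls back to a form that vanishes on $x_e$ or $y$, and that is at least $1$ on all lattice vectors off this line. A $t$-form on $G/e$ extends to $L$ by choosing a complement of $L(G/e)$, declaring it orthogonal, and giving it minimum $2$. The extension has the same vectors of norm $1$, and it satisfies all conditions of a $t$-form except possibly the bound on $x_e$.

\begin{lemma}\label{lem:delete}
Suppose that $t_e=1$ and that $t$ is feasible for $G\setminus e$. Let $q^+$ and $q^-$ come from $t$-forms on $G/e$ and $G\setminus e$. Then there is a $t$-form $q$ with $\Min(q)\subset\Min(q^+)\cup\{\pm x_e\}$.
\end{lemma}

\begin{proof}
If $x_e=0$, take $q^+$. Otherwise $x_e$ is primitive, because $\{e\}$ is not an FS cut. Take $q=\lambda q^++(1-\lambda)q^-$ with $\lambda=1/q^+(x_e)\in(0,1]$.
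\end{proof}

\begin{lemma}\label{lem:glue}
Let $S$ be a tight cut of a connected cover $G$, and let $q_i$ be $t$-forms on the contractions $G_i$ of its sides. Then $q_1$ and $q_2$ extend to a $t$-form $q$ on $G$ with the following properties.
\begin{enumerate}
\item Every vector of norm $1$ outside $L_1\cup L_2$ equals $(z_1+z_2)/2$, where $z_i\in(x_A+2L_i)\setminus L_S$ have norm $2$ and $A$ is a half of $S$.
\item For every half $A$ of $S$, each vector of norm $2$ in $x_A+2L$ lies in $x_A+2L_1$ or in $x_A+2L_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $q_i$ agree on $L_S$ by Lemma~\ref{lem:tight}(1). For $v_i\in L_i$ with projections $p_i$ to the span of $L_S$, define
\[
q(v_1+v_2)=q_1(p_1+p_2)+q_1(v_1-p_1)+q_2(v_2-p_2).
\]
If some $v_i$ lies in $L_S$, then $v_1+v_2\in L_1\cup L_2$. Otherwise, the last two terms are each at least $\frac12$ by Lemma~\ref{lem:tight}(3). So $q$ is a $t$-form, and the equality case gives (1), with $z_i=2(v_i-p_i)$. If neither $v_i$ lies in $L_S$, then also $q(x_A+2v_1+2v_2)\geq4$, which gives (2).
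\end{proof}

\begin{lemma}\label{lem:mix}
Let $f_1,\ldots,f_n$ be affine functions on an affine space such that $\sum c_jf_j=0$ with all $c_j>0$. Let $q_1,\ldots,q_n$ be points with $f_j(q_i)\geq0$ for $i\neq j$. Then all $f_j$ vanish at some convex combination of the $q_i$.
\end{lemma}

\begin{proof}
The matrix $M_{ij}=c_jf_j(q_i)$ has zero row sums and nonnegative off-diagonal entries. For small $\varepsilon>0$ the matrix $I+\varepsilon M$ is stochastic, and a stationary distribution gives the coefficients.
\end{proof}

\begin{lemma}\label{lem:vertex}
Let $w$ be a dilated vertex without loops such that $S=\delta(w)$ is tight. Let $q_y$ for $y\in Y_S$ and $q_e$ for $e\in S$ come from $t$-forms on $G_y$ and $G/e$. Then some convex combination of these forms is a $t$-form.
\end{lemma}

\begin{proof}
The functions $f_y(q)=q(y)-1$ and $f_e(q)=t_e-q(x_e)$ satisfy
\[
\frac1{|Y_S|}\sum_yf_y+\frac14\sum_ef_e=0.
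\]
At $q_y$ all of them except $f_y$ are nonnegative, and at $q_e$ all except possibly $f_e$ are nonnegative. By Lemma~\ref{lem:mix}, some convex combination has $q(y)=1$ for $y\in Y_S$ and $q(x_e)=t_e$ for $e\in S$. The vectors $y$ are primitive, and the remaining conditions hold for each form separately.
\end{proof}

\begin{proposition}\label{prop:exist}
A $t$-form exists for every feasible $t$.
\end{proposition}

\begin{proof}
We induct on $(|E|,|D|)$ in lexicographic order. Taking orthogonal sums, we may assume that $G$ is connected and has an edge. Decrease $t$ until some cut is tight or all $t_e=1$. If there is a nontrivial tight cut, apply Lemma~\ref{lem:glue}. If there is a trivial one, apply Lemma~\ref{lem:vertex}. Otherwise all $t_e=1$ and every FS cut has at least five edges. Then $t$ is feasible for $G\setminus e$ for any $e$, and Lemma~\ref{lem:delete} applies.
\end{proof}

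\subsection{Vectors of norm two}
To control the minimal vectors created by gluing, we need to know which vectors in $x_A+2L$ must have norm $2$. We start with a special case.

\begin{lemma}\label{lem:handle}
Let $G$ be connected. Let $h$ be an edge with $t_h=2$ joining distinct dilated vertices $w'$ and $w''$ without loops, and suppose that $\delta(w')$ and $\delta(w'')$ are tight. Then there is a $t$-form for which every vector of norm $2$ in $x_h+2L$ lies in $Z_{\{h\}}$.
\end{lemma}

\begin{proof}
We induct on $|E|$. If $h$ lies in a nontrivial tight cut, then both contractions $G_i$ satisfy the hypotheses, and Lemma~\ref{lem:glue}(2) gives the result. So assume that $\delta(w')$ and $\delta(w'')$ are the only tight cuts containing $h$. We construct directly a form for which the vectors in question are $\pm x_h$ and the signed sums of $A'=\delta(w')\setminus\{h\}$ and $A''=\delta(w'')\setminus\{h\}$.

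\emph{Step 1: reduction to two edges.} Suppose that $A'$ or $A''$ is a single edge $e$, so that $t_e=2$. Replace $e$ by two parallel copies $e'$ and $e''$ of weight $1$. This preserves the FS cuts and their weights. The old lattice embeds in the new one by $x_e\mapsto x_{e'}+x_{e''}$, and its image does not contain $x_{e'}-x_{e''}$. By Lemma~\ref{lem:tight}(1), a $t$-form on the new cover restricts to a $t$-form on the old one. So we may assume that $A'=\{e_1,e_2\}$ and $A''=\{e_3,e_4\}$, with all $t_{e_i}=1$.

Working up to sign, put $Z'=\{x_{e_1}\pm x_{e_2}\}$, $Z''=\{x_{e_3}\pm x_{e_4}\}$, and $Z=Z'\cup Z''$. Fix any $t$-form $q_0$. By Lemma~\ref{lem:tight}(2), $Z\cup\{x_h\}$ is a $q_0$-orthogonal basis of its span $N$.

\emph{Step 2: auxiliary forms.} Consider the pairs $c=(z',z'')$ of the following two kinds, with associated affine functions $f_c$:
\begin{enumerate}
\item[(i)] $z'=z''\in Z'\cap Z''$, with $f_c(q)=q(z')-2$;
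\item[(ii)] $z'\in Z'\setminus Z''$ and $z''\in Z''\setminus Z'$, the latter taken with either sign, with $f_c(q)=q\big((z'-z'')/2\big)-1$.
\end{enumerate}
Make $w'$ and $w''$ undilated, with the equations $x_h=z'$ and $x_h=z''$. In the resulting cover no tight cut contains $h$, so $t$ remains feasible after slightly decreasing $t_h$. Proposition~\ref{prop:exist} gives a form $q_c$ with $q_c(x_h)<2$ and $q_c(x_e)\leq t_e$ for all $e$, which is at least $1$ on the lattice vectors outside
\[
U_c=\RR(x_h-z')+\RR(x_h-z'')\subset N.
\]
By~\eqref{eq:parallelogram}, $q_c(z)>2$ for all $z\in x_h+2L$ outside $\pm x_h+U_c$. The linear independence of $Z\cup\{x_h\}$ now shows that $q_c(x_{e_i})=1$ for $i=1,\ldots,4$, and that $f_{c'}(q_c)\geq0$ for $c'\neq c$.

Since $h$ has dilated ends, $L_\RR=L(G/h)_\RR\oplus\RR x_h$, and the coefficient of $x_h$ is half-integral on $L$. Redefine $q_c$ by keeping its restriction to $L(G/h)_\RR$ and making $x_h$ orthogonal to this subspace, of norm $2$. We claim that we still have
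\begin{equation}\label{eq:offN}
q_c\geq1\text{ on }L\setminus N,\qquad q_c>2\text{ on }(x_h+2L)\setminus N.
\end{equation}
Let $v=v^0+kx_h\in L\setminus N$ with $v^0\in L(G/h)_\RR$. If $k$ is an integer, then $v^0\in L\setminus N$, so $q_c(v)\geq1+2k^2$. If not, then $2v^0\in(x_h+2L)\setminus N$, so $q_c(v)\geq\frac12+\frac12$. If $v\in x_h+2L$, then $k$ is an integer, and the second inequality follows from the first case when $k\neq0$ and is unchanged when $k=0$.

\emph{Step 3: averaging.} On the affine space of forms with all $q(x_{e_i})=1$, the two vectors of $Z'$ are orthogonal and their norms add up to $4$. The same holds for $Z''$. It follows that $\sum_cf_c=0$ on this space, in each of the cases $|Z'\cap Z''|=0,1,2$. By Lemma~\ref{lem:mix}, all $f_c$ vanish at some convex combination $q$ of the $q_c$. These equations say that the vectors of $Z$ are $q$-orthogonal and have norm $2$. Hence $q=q_0$ on $N$.

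Together with~\eqref{eq:offN}, this shows that $q$ is a $t$-form and that every vector of norm $2$ in $x_h+2L$ lies in $N$. Such a vector cannot be orthogonal to all of $Z\cup\{x_h\}$. By Lemma~\ref{lem:tight}(2), it equals one of these vectors up to sign.
\end{proof}

\begin{lemma}\label{lem:two}
Let $G$ be connected and let $S$ be a trivial tight cut. Then there is a $t$-form such that, for every half $A$ of $S$, all vectors of norm $2$ in $x_A+2L$ lie in $Z_A$.
\end{lemma}

\begin{proof}
By averaging and Lemma~\ref{lem:tight}(2), it is enough to treat one $A$. Let $\{w\}$ be the trivial side of $S$. Form $G'$ by splitting $w$ into dilated vertices $w'$ and $w''$, carrying $A$ and $S\setminus A$, and joining them by an edge $h$ with $t_h=2$. Then $G'/h=G$.

An FS cut of $G'$ containing $h$ has the form $B\cup\{h\}$, where $A\triangle B$ is a cut of $G$. The signed sums of $B$ lie in $x_A+2L$, so they have norm at least $2$ for any $t$-form on $G$. Averaging gives $t(B)\geq2$, so $t$ is feasible for $G'$.

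Restrict the form of Lemma~\ref{lem:handle} to $L(G)$. We have $x_A+2L(G)\subset x_h+2L(G')$ and $x_h\notin L(G)$. Every partner of $\{h\}$ other than $\{h\}$ is a partner of $A$ in $G$, and the result follows.
\end{proof}

\subsection{The minimal vectors}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the last statement, which only concerns vectors of type (c). Let $z$ and $z'$ be signed sums of partners $B$ and $B'$. If these are disjoint, then $(z+z')/2$ is a half-sum of the cut $B\cup B'$. Otherwise $B$ and $B'$ each consist of two edges of weight $1$. We can then write $z=u_0+u$ and $\pm z'=u_0+u'$, where $u_0$, $u$, and $u'$ are edge vectors up to sign. For any $t$-form, $(u-u')/2$ has norm $1$, while $u$ and $u'$ have norm at most $1$. Hence $u'=-u$, and $(z+z')/2$ is $u_0$ or $u$.

Call $v\in L$ \emph{forced} if $q(v)=1$ for every $t$-form $q$. By averaging, it remains to show that every forced vector $v$ lies in $R_t$. We induct on $(|E|,|D|)$, the case $E=\emptyset$ being trivial. On smaller covers we always choose $t$-forms whose set $\Min$ is $R_t$.

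\emph{Case 1: there is no tight cut.} If all $t_e=1$, then Lemma~\ref{lem:delete} applies to any edge and gives $v\in R_t(G/e)\cup\{\pm x_e\}$. Suppose that $t_e>1$ for some $e$. Decreasing $t_e$ slightly, we obtain a $t$-form $q'$ with $q'(x_e)<t_e$. Let $q^+$ come from $G/e$. For small $\lambda>0$, the form $\lambda q^++(1-\lambda)q'$ is a $t$-form, so $v\in\Min(q^+)=R_t(G/e)$.

\emph{Case 2: there is a nontrivial tight cut $S$.} In each $G_i$ the cut $S$ is trivial. Averaging, we choose $q_i$ with $\Min(q_i)=R_t(G_i)$ that also satisfies Lemma~\ref{lem:two}. Then Lemma~\ref{lem:glue}(1) shows that
\begin{equation}\label{eq:split}
v\in R_t(G_1)\cup R_t(G_2)\qquad\text{or}\qquad v=(z_1+z_2)/2\text{ with }z_i\in Z_A(G_i)\setminus L_S
\end{equation}
for some half $A$ of $S$. In both cases $v\in R_t(G)$.

\emph{Case 3: there is a trivial tight cut $S=\delta(w)$.} Suppose that $v\notin R_t$. Then $v\notin L_S$ by Lemma~\ref{lem:tight}(1). Let $q$ be the convex combination given by Lemma~\ref{lem:vertex}. Each form occurring in it is at least $1$ at $v$, and hence equal to $1$. No $q_e$ occurs, because $v\notin R_t(G/e)$. Thus
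\[
q=\sum_{y\in T}\lambda_yq_y,\qquad T\subset Y_S,\quad\lambda_y>0.
\]
Since $q(x_e)=t_e$ for $e\in S$, we have $q_y(x_e)=t_e$ for all $y\in T$ and $e\in S$.

For $y\in T$, the image of $v$ in $L/\ZZ y$ lies in $R_t(G_y)$. So $v=u+ky$ with $u\in R_t(G)$ and $k$ a nonzero integer. Let $q_*$ be the form of Lemma~\ref{lem:two}, let $\langle\cdot,\cdot\rangle$ be its bilinear form, and let $p$ be the $q_*$-orthogonal projection of $v$ to the span of $L_S$. The vectors $v$, $u$, and $y$ all have $q_*$-norm $1$, so
\begin{equation}\label{eq:half}
|\langle p,y\rangle|=|k|/2\geq\tfrac12\qquad\text{for all }y\in T.
\end{equation}

We claim that $q_*(p)\geq\frac12$. Pick $y_0\in T$. Since $q(y_0)=1$ and $q_{y_0}(y_0)=0$, there is another $y\in T$ with $q_y(y_0)>1$. The vectors $y_0-y$ and $y_0+y$ are signed sums of complementary nonempty subsets of $S$, and $q_y$ takes the value $q_y(y_0)$ on both. If one of these subsets is a single edge $e$, then $t_e=q_y(y_0)>1$. If the subsets are halves of $S$, then $\langle y,y_0\rangle=0$, and the claim follows from~\eqref{eq:half}. They are halves in each of the following cases:
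\begin{itemize}
\item $|S|=4$, since then all $t_e=1$ on $S$ and neither subset is a single edge;
\item $|S|=2$, since then both edges have weight $q_y(y_0)$;
\item $|S|=3$ and some edge of $S$ has weight $2$, since then the other two have weight $1$.
\end{itemize}
The remaining case is that $|S|=3$ and $t_e<2$ on $S$. Here $Y_S$ is a torsor under the Klein four-group, whose nonzero elements change the sign of one $x_e$. Let $P_e$ be the corresponding permutation matrices, and extend $\lambda$ by zero to $Y_S$. The equations $q(y')=1$ for $y'\in Y_S$ read $(\sum t_eP_e)\lambda=(1,1,1,1)$. This matrix has the nonzero eigenvalues $4$ and $2t_e-4$, so every $\lambda_y$ equals $\frac14$ and $T=Y_S$. Write $p=\sum p_ex_e$. Averaging the squares of~\eqref{eq:half} gives
\[
\tfrac14\leq\tfrac14\sum t_e^2p_e^2\leq\tfrac12q_*(p),
\]
which proves the claim.

It follows that $q_*(v-p)\leq\frac12$, so equality holds in Lemma~\ref{lem:tight}(3), for some half $A$. Since $q_*(p)=\frac12$, the vector $2p$ is a signed sum of $A$. By the choice of $q_*$, we also have $2(v-p)\in Z_A$. These two vectors are orthogonal and their average is $v$. So $v$ is of type (c), a contradiction.
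\end{proof}

\section{Recovering the matroid from the Prym variety}

We now apply Theorem~\ref{thm:main} to the decompositions of $Q$ as a sum of squares. Throughout, $G$ is connected.

\subsection{Maximal decompositions}
A \emph{weighted system} on $L$ is a finitely supported nonnegative function $b$ on the primitive vectors of $L$, taken up to sign. A weight $c$ on a multiple $kv$ is counted as a weight $k^2c$ on $v$, and the zero vector is discarded. An isomorphism of weighted systems is an isomorphism of lattices that preserves the weights.

We call $b$ a \emph{decomposition} of $Q$ if $Q=\sum b_vv^2$. It is \emph{maximal} if its total weight $|b|=\sum b_v$ is as large as possible. The \emph{edge system} $a$ is the decomposition $Q=\sum\ell(e)x_e^2$. A quadratic form $q$ on $L_\RR$ is a linear function on $\Sym^2L_\RR$, so every decomposition satisfies
\begin{equation}\label{eq:pair}
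\sum_vb_vq(v)=\sum_e\ell(e)q(x_e).
\end{equation}

\begin{theorem}\label{thm:minmax}
For nonnegative lengths $\ell$, the largest total weight of a decomposition of $Q$ is
\[
\nu(\ell)=\min_{t\text{ feasible}}\ \sum_{x_e\neq0}\ell(e)t_e.
\]
If $t$ attains the minimum, then the maximal decompositions are exactly the decompositions supported on $R_t$.
\end{theorem}

\begin{proof}
Let $t$ attain the minimum, and let $q$ be a $t$-form with $\Min(q)=R_t$. Equation~\eqref{eq:pair} gives $|b|\leq\nu(\ell)$ for every decomposition $b$.

Edges with $x_e=0$ lie in no FS cut, and we ignore them. By linear programming duality, there are numbers $r_e\geq0$ and $m_S\geq0$, indexed by the edges and the FS cuts, such that
\[
r_e+\sum_{S\ni e}m_S=\ell(e),\qquad\sum_er_e+4\sum_Sm_S=\nu(\ell).
\]
Since $\sum_{e\in S}x_e^2=\frac4{|Y_S|}\sum_{y\in Y_S}y^2$, these numbers give a decomposition of total weight at least $\nu(\ell)$. So $\nu(\ell)$ is the maximum, and both sides of~\eqref{eq:pair} equal $\nu(\ell)$. Hence $b$ is maximal if and only if $q=1$ on its support.
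\end{proof}

\begin{definition}
Consider the decompositions of $Q$ that use only the vectors $x_e$ and the half-sums of cuts with at most four edges. Those of largest total weight form a nonempty polytope. The \emph{reduced system} $b_\pi$ is the unique point of this polytope that minimizes $\sum b_v^2$.
\end{definition}

\begin{theorem}\label{thm:torelli}
Two double covers $\pi$ and $\pi'$ satisfy $\Prym_c(\pi)\cong\Prym_c(\pi')$ if and only if $b_\pi\cong b_{\pi'}$. They satisfy $\Prym(\pi)\cong\Prym(\pi')$ if and only if there is such an isomorphism that identifies the sublattices generated by the edge vectors.

If $\pi$ has no FS cut with two, three, or four edges, then the edge system is the only maximal decomposition of $Q$, and so it equals $b_\pi$.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:minmax}, the polytope defining $b_\pi$ is the set of \emph{all} maximal decompositions of $Q$. So $b_\pi$ depends only on $(\La,Q)$, and it clearly determines $Q$. The statement about $\Prym$ follows from~\eqref{eq:prym}, because $\La_p$ is dual to $\sum\ZZ x_e$.

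For the last statement, put $t_e=4$ if $\{e\}$ is an FS cut, and $t_e=1$ otherwise. This $t$ is feasible, and $|a|=\sum_{x_e\neq0}\ell(e)t_e$ by Lemma~\ref{lem:operations}(5). So $a$ is maximal. Let $u$ be a primitive vector proportional to a nonzero $x_e$. By Lemma~\ref{lem:operations}(2), $t$ is also feasible for $G\setminus e$. Apply~\eqref{eq:pair} to the pullback of a $t$-form on $G\setminus e$. For every maximal $b$ we obtain
\[
|b|-b_u\leq|a|-a_u.
\]
Hence $b\geq a$, and therefore $b=a$.
\end{proof}

Identifying the dilated vertices, we obtain a complete invariant of $\Prym_p(\pi)$ in the same way.

Suppose now that there is no FS cut with one edge. To \emph{simplify} $M^*(G)$, we keep one edge from each parallel class, give it the total length of the class, and restrict the index function.

\begin{corollary}\label{cor:matroid}
For double covers $\pi$ and $\pi'$ with no FS cut of at most four edges, the following are equivalent.
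\begin{enumerate}
\item $\Prym(\pi)\cong\Prym(\pi')$ as polarized tropical abelian varieties.
\item $\Prym_c(\pi)\cong\Prym_c(\pi')$.
\item The simplified signed cographic matroids, with their index functions and edge lengths, are isomorphic.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2). If (2) holds, then the edge systems are isomorphic by Theorem~\ref{thm:torelli}. All nonzero $x_e$ are primitive, so the support and the weights of the edge system are the elements and the lengths of the simplified matroid. By Lemma~\ref{lem:index}, the edge system also determines the independent sets and their indices. This gives (3).

Finally, contract all edges other than the chosen representatives. The resulting lattice is saturated in $L$ and has the same span, so it equals $L$. The lattice $\sum\ZZ x_e$ and, with the new lengths, the form $Q$ are also unchanged. So (3) implies (1) by Theorem~\ref{thm:reconstruct}.
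\end{proof}

\subsection{The Prym map to the perfect cone compactification}
A \emph{perfect cone} is a cone spanned by the squares of the minimal vectors of a positive definite form. We use the following criterion from~\cite{CGHL}, as recalled in~\cite[Section~3.3]{Zak}. Consider an admissible double cover of stable curves with dual cover $G$; its dilated edges contribute nothing and may be contracted. The Prym map to $\overline{\mathcal A}{}^P_{g-1}$ extends near this point if and only if the map $\ell\mapsto\sum\ell(e)x_e^2$ sends $\RR_{\geq0}^E$ into one perfect cone. Equivalently, some positive definite form on $L$ attains its minimum at every primitive vector proportional to a nonzero $x_e$.

More generally, a subdivision of $\RR^E_{\geq0}$ defines a toroidal resolution along the stratum if and only if each of its cones is sent into one perfect cone. The point lies in $\overline{\FS}_n$ if and only if $G$ contracts to two dilated vertices joined by $n$ edges, that is, if $G$ has an FS cut with $n$ edges.

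\begin{theorem}\label{thm:perfect}
The indeterminacy locus of $\overline{\mathcal R}_g\dashrightarrow\overline{\mathcal A}{}^P_{g-1}$ is $\overline{\FS}_2\cup\overline{\FS}_3$. The coarsest subdivision of $\RR^E_{\geq0}$ that resolves the map is given by the domains of linearity of $\nu$. It is the normal fan of the polyhedron of feasible vectors.
\end{theorem}

\begin{proof}
If there is no FS cut with two or three edges, put $t_e=4$ if $\{e\}$ is an FS cut, and $t_e=1$ otherwise. Then $t$ is feasible, and by Lemma~\ref{lem:operations}(5) any $t$-form satisfies the criterion. The converse is known from~\cite{CGHL}: if the edges of an FS cut $S$ with $|S|=2$ or $3$ have norm $1$, then its half-sums have mean norm $|S|/4<1$.

Let $\sigma\subset\RR^E_{\geq0}$ be a convex cone. If $\nu$ is linear on $\sigma$, then a vector $t$ that attains the minimum at a relative interior point attains it on all of $\sigma$. By Theorems~\ref{thm:main} and~\ref{thm:minmax}, $\sigma$ is sent into the perfect cone spanned by the squares of $R_t$. Conversely, suppose that $\sigma$ is sent into the perfect cone of a form $q$ with minimum $1$. Then~\eqref{eq:pair} gives $\nu(\ell)=\sum\ell(e)q(x_e)$ on $\sigma$, which is linear.

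Finally, $\nu$ differs from the support function of the polyhedron only by the linear term $\sum_{x_e=0}\ell(e)$.
\end{proof}

\subsection{Triality}
A \emph{frame} is a quadruple of linearly independent vectors $u_1,\ldots,u_4\in L$ whose sum lies in $2L$. A \emph{triality} subtracts the same weight from the four vectors of a frame and adds it to the four vectors on the right of~\eqref{eq:triality}, keeping all weights nonnegative. The new vectors again form a frame, and the operation is reversible. It does not change $Q$.

In this subsection $G$ has no FS cut with at most three edges. We take all $t_e=1$ and write $R=R_t$. The tight cuts are the FS cuts with four edges. For such a cut, $\Phi_S=R\cap L_S$ is a root system of type $D_4$, and its squares span $\Sym^2(L_S)_\RR$.

If a frame lies in $R$, then so do its half-sums, by~\eqref{eq:triality} and Theorem~\ref{thm:main}. We call the resulting linear relations among the squares of $R$ \emph{triality relations}. For $z\neq\pm z'$ in $Z_A$, let $P(z,z')$ be the formal sum of the two vectors $(z\pm z')/2$. If $z_1,\ldots,z_4\in Z_A$ are distinct up to sign, then
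\begin{equation}\label{eq:switch}
P(z_1,z_2)+P(z_3,z_4)-P(z_1,z_3)-P(z_2,z_4)
\end{equation}
is a triality relation. We also note that every cut with at most three edges has a vanishing signed sum, because its half-sums have mean norm less than $1$.

\begin{lemma}\label{lem:oneclass}
Let $S=\delta(w)=\{e_1,\ldots,e_4\}$ be a trivial tight cut. Up to complement, there is at most one half $A$ of $S$ with $Z_A\not\subset L_S$.
\end{lemma}

\begin{proof}
Suppose that $B$ and $B'$ are partners of $\{e_1,e_2\}$ and $\{e_1,e_3\}$, each having a signed sum outside $L_S$. Split $w$ into four leaves, one on each $e_i$. Then $B$ and $B'$ become cuts that separate the leaves as $12|34$ and $13|24$. The two bipartitions divide the vertices into four parts. Let $C_i\subset B\cup B'$ be the cut around the part containing the $i$-th leaf. Then $C_i\triangle\{e_i\}$ is a cut of $G$, and
\[
B=C_1\triangle C_2=C_3\triangle C_4,\qquad B'=C_1\triangle C_3=C_2\triangle C_4.
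\]
Moreover, $|C_1|+|C_4|$ and $|C_2|+|C_3|$ are at most $|B|+|B'|=4$.

No $C_i$ is empty, because $x_{e_i}\neq0$. Suppose that some $C_i$ is a single edge. By symmetry, let $C_1=\{f\}$ and $B=\{f,f'\}$. Then $C_2=\{f'\}$, so $x_f=\pm x_{e_1}$ and $x_{f'}=\pm x_{e_2}$, a contradiction. Hence all $|C_i|=2$, and each $x_{e_i}$ lies in the span of the at most four vectors $x_f$ with $f\in B\cup B'$. Since the $x_{e_i}$ are independent, these vectors lie in $L_S$, again a contradiction.
\end{proof}

\begin{proposition}\label{prop:relations}
Every linear relation $\sum_{v\in R/\pm}\rho_vv^2=0$ is a linear combination of triality relations.
\end{proposition}

\begin{proof}
We first observe that this holds for relations supported on the vectors $(z\pm z')/2$ with $z,z'$ in a single $Z_A$. Indeed, the elements of $Z_A/\pm$ are linearly independent. So such a relation is a combination of the $P(z,z')$ whose coefficients sum to zero at each vertex of the complete graph on $Z_A/\pm$. Edge weightings of a complete graph with this property are spanned by the alternating four-cycles, which are the relations~\eqref{eq:switch}. In particular, the statement holds for relations on one $\Phi_S$. We now induct on $|E|$.

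\emph{Case 1: some edge $e$ lies in no tight cut.} Lemma~\ref{lem:delete} gives $R\subset R(G/e)\cup\{\pm x_e\}$. Suppose that $x_e\in R\setminus R(G/e)$. Let $q$ be a $t$-form, and let $q^+$ come from $G/e$ with $\Min(q^+)=R(G/e)$. Evaluating $q^+-q$ on the relation gives $\rho_{x_e}=0$. So $\rho$ is always a relation on $R(G/e)$.

\emph{Case 2: there is a nontrivial tight cut $S$.} The elements of $R$ are described by~\eqref{eq:split}. By Lemma~\ref{lem:oneclass} applied to $G_1$, we can use the same $A$ for all of them. The elements of $Z_A(G_i)\setminus L_S$ are orthogonal to each other and to $L_S$, so up to sign they are independent modulo $L_S$. Projecting the relation to $(L_1/L_S)_\RR\otimes(L_2/L_S)_\RR$, we see that $(z_1+z_2)/2$ and $(z_1-z_2)/2$ have equal coefficients. We remove these terms using~\eqref{eq:switch}, with $z_3$ and $z_4$ the two signed sums of $A$.

Now $\rho=\rho'+\rho''$, with $\rho'$ and $\rho''$ supported on $R(G_1)$ and $R(G_2)$. The element $\sum\rho'_vv^2$ lies in $\Sym^2(L_1)_\RR\cap\Sym^2(L_2)_\RR=\Sym^2(L_S)_\RR$. After moving a combination of elements of $\Phi_S$ from one summand to the other, both summands are relations, and induction applies.

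In the remaining cases every edge lies in a tight cut, and all tight cuts are trivial. Call a vertex \emph{tight} if it is a side of a tight cut. Every edge has a tight end, so there are no loops and no two undilated vertices are adjacent. The linear relations among the $x_e$ are spanned by the equations at the undilated vertices, which have disjoint supports.

\emph{Case 3: $G$ has at least four vertices.} Every undilated vertex $u$ has at least three distinct neighbors. Otherwise, since removing a tight vertex leaves $G$ connected, $u$ has exactly two neighbors $w$ and $w'$, joined to it by $k\geq k'$ edges. Then $\delta(\{w,u\})$ is a nontrivial FS cut with $4-k+k'\leq4$ edges, a contradiction.

Next, every nonempty cut with at most four edges is of the form $\delta(v)$ and has at least three edges. If the cut is linearly independent, it contains an FS cut by Lemma~\ref{lem:index}, and so it is a trivial tight cut. If it is dependent, it contains $\delta(u)$ for an undilated $u$. What remains is a cut with at most one edge, which is empty because no $x_e$ vanishes.

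Consequently, no two edges join a tight vertex $w$ to the same vertex $v$ of valence four, as we see by considering $\delta(\{w,v\})$. So the only partners of a half $A\subset\delta(w)$ are $A$ and its complement. Thus $R$ consists of the edge vectors and the half-sums at the tight vertices.

Assign each term of $\rho$ to an edge or to a tight vertex, and expand the relation formally as $\sum c_{ef}x_ex_f=0$ with $c$ symmetric. For $e\neq f$, the coefficient $c_{ef}$ vanishes unless $e$ and $f$ have a common tight end, which is then unique. We claim that $c=0$.

Let $e$ and $f$, possibly equal, meet at a tight vertex $w$, and let $u$ and $u'$ be their other ends. If $u$ is dilated, put $\ga=e$ and $w_1=u$. Otherwise put $\ga=e\pm e'\in\La_\RR$, where $e'$ joins $u$ to a vertex $w_1\neq w$. Define $\ga'$ and $w_2$ in the same way from $f$. Unless both $u$ and $u'$ are dilated, we can choose $w_1\neq w_2$, because undilated vertices have three distinct neighbors. Then $0=c(\ga,\ga')=c_{ef}$, as claimed.

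The vanishing of the six off-diagonal coefficients at $w$ says that the part of $\rho$ assigned to $w$ is constant on each of the two parity classes of $Y_{\delta(w)}$. Subtracting triality relations, we remove all these parts. The vanishing of the diagonal coefficients shows that nothing is left.

\emph{Case 4: $G$ has at most three vertices.} With one vertex there are no edges, and with two we have $R=\Phi_S$. Suppose that there are three. Removing a tight vertex $w$ leaves two adjacent vertices, one of which, $w'$, is tight. The third vertex $u$ is joined to each of $w$ and $w'$ by $k\geq1$ edges, and $w$ is joined to $w'$ by $4-k$ edges.

If $k=2$, the three pairs of parallel edges are partners, and our first observation applies. If $k\neq2$, then Theorem~\ref{thm:main} gives $R=\Phi_{\delta(w)}\cup\Phi_{\delta(w')}$; here $u$ is undilated when $k=1$. The intersection of the spans of these two root systems is spanned by the common edges and, if $u$ is undilated, a common half-sum. It is either zero or the span of a common subsystem of type $A_1$, $A_2$, or $D_4$. The squares of such a subsystem span the symmetric square of its span. As in Case 2, $\rho$ is therefore a sum of relations on $\Phi_{\delta(w)}$ and $\Phi_{\delta(w')}$.
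\end{proof}

\begin{theorem}\label{thm:triality}
Let $\pi$ and $\pi'$ be double covers with no FS cut of at most three edges. Then $\Prym_c(\pi)\cong\Prym_c(\pi')$ if and only if their edge systems are related by finitely many trialities and an isomorphism.
\end{theorem}

\begin{proof}
Trialities preserve $Q$, which proves one direction. For the other, we first show that trialities of small weight transform the edge system into a decomposition whose support is all of $R$. The half-sums of the tight cuts are reached directly.

For a half $A$, join two elements of $Z_A/\pm$ if both vectors $(z\pm z')/2$ lie in the support. The two signed sums of each partner are joined from the start. So this graph has no isolated vertex, and it has two disjoint edges $z_1z_2$ and $z_3z_4$ coming from $A$ and its complement. By~\eqref{eq:switch}, any two disjoint edges can be completed to a complete graph on their four ends. We first complete $z_1,\ldots,z_4$. We then join every other vertex $z$ to all $z_i$, using an edge at $z$ and a disjoint edge among the $z_i$. Finally, we join $z$ to $z'$ using $zz_1$ and $z'z_2$.

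By Theorem~\ref{thm:minmax}, $R$ is therefore the union of the supports of the maximal decompositions, so it depends only on $(\La,Q)$. Identify the two Prym varieties. Both edge systems can be transformed into decompositions $b$ and $b'$ with support $R$. By Proposition~\ref{prop:relations}, $b'-b$ is a linear combination of triality relations. The weights are bounded away from zero on the segment from $b$ to $b'$. So for large $n$, each step $(b'-b)/n$ along this segment is a finite sequence of trialities.
\end{proof}

\subsection{Small Friedman--Smith cuts}\label{subsec:examples}
We end by showing that Corollary~\ref{cor:matroid} fails if FS cuts with two, three, or four edges are allowed.

\begin{example}
For $n=2$ or $3$, join two undilated vertices by $n$ edges and attach an odd loop to each. The case $n=2$ is the example of~\cite[Section~5.2]{RZ}. The only FS cut has $n$ edges, and Theorem~\ref{thm:minmax} shows that the edge system is not maximal.

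The Prym variety has dimension $n\leq3$, so by Selling's reduction theory~\cite{CS} it is the Jacobian of a metric graph. Dilating one vertex of that graph and making all edges even, we obtain a cover with the same Prym variety and no FS cuts. Its edge system is maximal, so the two edge systems are not isomorphic. Hence neither are the simplified matroids with their indices and lengths.
\end{example}

\begin{example}
Let $G$ be the graph of the cube, with no dilated vertices and with signs such that all six faces are odd. There is no FS cut with at most three edges. Each of the three classes of geometrically parallel edges is an FS cut $S$. Since $L$ has rank four, $L=L_S$ for each of them. Thus every class is an orthonormal basis for the unique $t$-form with $t=1$, and $\sum_{e\in S}x_e^2$ is the same for all three.

Give the classes the lengths $\alpha_1$, $\alpha_2$, and $\alpha_3$. The Prym variety then depends only on $\alpha_1+\alpha_2+\alpha_3$. Removing two edges leaves $G$ connected and unbalanced, so $M^*(G)$ is simple, with twelve elements. Contracting one class and adding its length to another gives a free double cover with the same Prym variety, whose matroid is simple with eight elements.
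\end{example}

\begin{thebibliography}{CGHL17}

\bibitem[ABH02]{ABH} V.~Alexeev, Ch.~Birkenhake, and K.~Hulek, \emph{Degenerations of Prym varieties}, J. Reine Angew. Math. 553 (2002).

\bibitem[AB12]{AB} V.~Alexeev and A.~Brunyate, \emph{Extending the Torelli map to toroidal compactifications of Siegel space}, Invent. Math. 188 (2012).

\bibitem[BMV11]{BMV} S.~Brannetti, M.~Melo, and F.~Viviani, \emph{On the tropical Torelli map}, Adv. Math. 226 (2011).

\bibitem[Cap26]{Cap} G.~Capobianco, \emph{Continuity of the tropical Prym--Torelli map}, arXiv:2608.21625.

\bibitem[CV10]{CV} L.~Caporaso and F.~Viviani, \emph{Torelli theorem for graphs and tropical curves}, Duke Math. J. 153 (2010).

\bibitem[CGHL17]{CGHL} S.~Casalaina-Martin, S.~Grushevsky, K.~Hulek, and R.~Laza, \emph{Extending the Prym map to toroidal compactifications of the moduli space of abelian varieties}, with an appendix by M.~Dutour Sikiri\'c, J. Eur. Math. Soc. 19 (2017), 659--723.

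\bibitem[CS92]{CS} J.~H.~Conway and N.~J.~A.~Sloane, \emph{Low-dimensional lattices VI: Voronoi reduction of three-dimensional lattices}, Proc. Roy. Soc. London A 436 (1992).

\bibitem[Don92]{Don} R.~Donagi, \emph{The fibers of the Prym map}, Contemp. Math. 136 (1992).

\bibitem[FS86]{FS} R.~Friedman and R.~Smith, \emph{Degenerations of Prym varieties and intersections of three quadrics}, Invent. Math. 85 (1986).

\bibitem[JL18]{JL} D.~Jensen and Y.~Len, \emph{Tropicalization of theta characteristics, double covers, and Prym varieties}, Selecta Math. 24 (2018).

\bibitem[Len17]{Len} M.~Lenz, \emph{Representations of weakly multiplicative arithmetic matroids are unique}, arXiv:1704.08607.

\bibitem[MV12]{MV} M.~Melo and F.~Viviani, \emph{Comparing perfect and 2nd Voronoi decompositions: the matroidal locus}, Math. Ann. 354 (2012).

\bibitem[Pag]{Pag} R.~Pagaria, \emph{Combinatorics of toric arrangements}, arXiv:1710.00409; \emph{Orientable arithmetic matroids}, arXiv:1805.11888.

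\bibitem[RS25]{RS} F.~R\"ohrle and T.~Saillez, \emph{Tropical Donagi theorem}, arXiv:2507.05987.

\bibitem[RZ22]{RZn} F.~R\"ohrle and D.~Zakharov, \emph{The tropical $n$-gonal construction}, arXiv:2210.02267.

\bibitem[RZ23]{RZ} F.~R\"ohrle and D.~Zakharov, \emph{A matroidal perspective on the tropical Prym variety}, arXiv:2311.09872.

\bibitem[Vol02]{Vol} V.~Vologodsky, \emph{The locus of indeterminacy of the Prym map}, J. Reine Angew. Math. 553 (2002).

\bibitem[Zak26]{Zak} D.~Zakharov, \emph{Resolution of the Prym map in genus 4}, arXiv:2607.18134.

\bibitem[Zas82]{Zas} T.~Zaslavsky, \emph{Signed graphs}, Discrete Appl. Math. 4 (1982).

\end{thebibliography}

\end{document}
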